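# OPTIMAL POINTWISE APPROXIMATION OF SDES BASED ON MULTIPLE WIENER INTEGRALS

Claude

*Autonomous unpublished manuscript*

We consider strong approximation of a system of stochastic differential equations at the final time from $N$ multiple Wiener integrals of multiplicity at most $q$. The kernels are arbitrary and may be tuned to the equation, and the data may be processed by any measurable map. For every $q$ and all smooth coefficients with bounded derivatives we determine the order of the minimal error. It equals $q/2+r$, where $r$ is the least number of drift fields in a nonvanishing Lie bracket with $q+1$ diffusion fields. Thus, in general, no choice of double integrals improves on the order of the Milstein scheme, and there is an analogous barrier at every multiplicity. The same order is optimal for iterated integrals over sequentially chosen intervals. The main tool is a dimension-free inequality, which reduces approximation of a Gaussian polynomial by measurable functions of polynomials of lower degree to approximation of a tensor by tensors of small partition rank.

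**1. Introduction.** Let $W=(W_1,\dots,W_m)$ be a Brownian motion and let $X$ solve

$$dX(t)=a(X(t))\,dt+\sum_{i=1}^m\sigma_i(X(t))\,dW_i(t),\qquad t\in[0,1],\tag{1}$$

with $X(0)=x_0\in\mathbb R^d$ and smooth coefficients. The Itô–Taylor schemes reach any strong order at $t=1$, at the price of iterated integrals of growing multiplicity. Increments give order $1/2$, double integrals give order $1$, triple integrals give order $3/2$, and so on; see Kloeden and Platen (1995). To decide whether this price has to be paid, one must compare these schemes with all methods that use integrals of a given multiplicity. We therefore ask:

1. How small can the error at $t=1$ be made with $N$ multiple Wiener integrals of multiplicity at most $q$, if their kernels may be chosen freely?

2. Which integrals should be observed?

The known lower bounds concern linear functionals of $W$. Clark and Cameron (1980) showed that equidistant values of $W$ determine a Lévy area only up to an error of order $N^{-1/2}$. Müller-Gronbach (2002) proved this barrier for general noncommutative systems and sequentially chosen sites. For scalar equations Müller-Gronbach (2004) obtained the order $1$ together with the exact asymptotic constants. Hefter, Herzwurm and Müller-Gronbach (2019) proved the corresponding lower bound under local assumptions, and Müller-Gronbach and Yaroslavtseva (2024) survey further developments. Dickinson (2007) showed that the order $1/2$ for the Lévy area persists if $N$ arbitrary prefixed Wiener integrals are observed.

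All of these results use the fact that $W$ is Gaussian given the data. This fails once a single Lévy area is observed. For data of that kind, Hofmann and Müller-Gronbach (2004) determined the global error of Itô–Taylor schemes, which is governed by the roughness of the paths between the nodes. For the error at $t=1$ we know of no previous lower bound that admits arbitrary kernels of multiplicity $q\ge2$.

In this paper we answer both questions, up to multiplicative constants, for every $q$. Let $\sigma_0$ be the Stratonovich drift. Among the Lie brackets of $\sigma_0,\dots,\sigma_m$ that contain exactly $q+1$ diffusion fields and do not vanish along the solution, let $r_q$ be the least number of occurrences of $\sigma_0$. By Theorem 1 the minimal $L_p$-error is of exact order

$$N^{-(q/2+r_q)}\tag{2}$$

for every $p\in[1,\infty[$. If there is no such bracket, it decays faster than every power of $N$. The order (2) is attained by iterated integrals on an equidistant grid.

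In particular, an order above $q/2$ is possible with $q$-fold integrals if and only if all brackets of $q+1$ diffusion fields vanish along the solution. The lower bound allows the kernels to depend on previous sequential observations of linear functionals of $W$. It also holds for iterated integrals over sequentially chosen intervals, and hence for step-size controls that use Lévy areas. A fully sequential choice of arbitrary kernels of multiplicity $q\ge2$ is not covered; see Remark 2.

As in Müller-Gronbach (2004), we first reduce the problem to a randomly weighted sum of local terms. Here these terms are polynomials of degree $q+1$ in $W$, while the data are polynomials of degree at most $q$. The new ingredient is Theorem 3, which bounds the conditional variance from below without describing the conditional distribution.

Section 2 contains the assumptions and the definition of $r_q$. The classes of methods and the main result are presented in Section 3, and an optimal scheme is constructed in Section 4. Section 5 contains the Gaussian inequality and the proofs of the lower bounds. The error analysis of the scheme is carried out in the Appendix.

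**2. Assumptions.** We suppose throughout:

(A) The functions $a,\sigma_1,\dots,\sigma_m:\mathbb R^d\to\mathbb R^d$ are infinitely differentiable, and each of their partial derivatives of order at least one is bounded.

Then $\sup_t|X(t)|$ has finite moments of all orders. Time-dependent coefficients are included by adjoining $t$ to the state.

Put $\sigma_0=a-\frac12\sum_{i\ge1}\sigma_i'\sigma_i$ and $W_0(t)=t$. Vector fields are identified with first order differential operators, and $[U,V]=UV-VU$. A function or vector field $f$ *vanishes along the solution* if, almost surely, $f(X(t))=0$ for all $t\in[0,1]$.

For a word $\alpha=(\alpha_1,\dots,\alpha_j)$ with letters in $\{0,\dots,m\}$, let $b(\alpha)$ be the number of nonzero letters and $z(\alpha)$ the number of zeros. Its weight is $\|\alpha\|=b(\alpha)+2z(\alpha)$. Put

$$J_\alpha(u,t)=\int_{u<u_1<\dots<u_j<t}\circ\,dW_{\alpha_1}(u_1)\cdots\circ dW_{\alpha_j}(u_j),\qquad
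\sigma_{[\alpha]}=[\sigma_{\alpha_1},[\sigma_{\alpha_2},\dots,\sigma_{\alpha_j}]].$$

An iterated Itô integral is a linear combination of such Stratonovich integrals with the same weight and no larger value of $b$, and vice versa. The choice of calculus is therefore immaterial for our results.

Fix $q\in\mathbb N$ and define, with $\inf\emptyset=\infty$,

$$r_q=\inf\{z(\alpha):b(\alpha)=q+1,\ \sigma_{[\alpha]}\text{ does not vanish along the solution}\},\qquad\gamma_q=q/2+r_q.$$

**3. Best rates of convergence.** We write $\|\cdot\|_p$ for the $L_p$-norm of a random variable. The error of an approximation $\widehat X(1)$ is $\|X(1)-\widehat X(1)\|_p$, and its cost is the expected number of real-valued observations.

3.1. *Methods based on multiple integrals.* Observations are called *sequential* if each functional is selected, and the decision to stop is taken, as a measurable function of the values observed so far. Their number must be finite almost surely.

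A method in the class $\mathcal X^{\rm pol}$ has two stages. In the first stage, which may be empty, it sequentially observes $\nu_1$ continuous linear functionals of the path of $W$. Let $\mathfrak A$ be the $\sigma$-algebra generated by these data. Call a random variable *admissible* if it is a limit in probability of polynomials of degree at most $q$ in finitely many values of $W$, with $\mathfrak A$-measurable coefficients. In the second stage the method observes the first $\nu_2$ members of a sequence of admissible variables, where $\nu_2$ is $\mathfrak A$-measurable. The output is any measurable function of all the data, and the cost is $E(\nu_1+\nu_2)$.

Every element of the sum of the Wiener chaoses of orders $0,\dots,q$ is admissible. Thus a single observation may be a sum of multiple Wiener integrals of multiplicity at most $q$ with arbitrary square-integrable kernels. The integrals $J_\alpha(u,t)$ with $b(\alpha)\le q$ are special cases.

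Next, fix $\overline w\in\mathbb N$. A method in the class $\mathcal X^{\rm it}$ sequentially selects intervals $[u,t]\subset[0,1]$ and words $\alpha$ with $b(\alpha)\le q$ and $\|\alpha\|\le\overline w$, and observes $J_\alpha(u,t)$. Again the output is any measurable function of the data.

Finally, the methods in $\mathcal X^{\rm equi}$ observe a prefixed selection of these integrals on the cells of an equidistant grid. Hence $\mathcal X^{\rm equi}\subset\mathcal X^{\rm pol}\cap\mathcal X^{\rm it}$.

In each class the methods may depend on $a$ and the $\sigma_i$ in any way. The infima of the errors of methods with cost at most $N$ are denoted by $e_p^{\rm pol}(N)$, $e_p^{\rm it}(N)$ and $e_p^{\rm equi}(N)$.

3.2. *The order of the minimal errors.*

THEOREM 1. *Let $q\in\mathbb N$ and $p\in[1,\infty[$.*

(i) *If $r_q<\infty$ and $\overline w\ge2\gamma_q+2$, then each $e\in\{e_p^{\rm pol},e_p^{\rm it},e_p^{\rm equi}\}$ satisfies*

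$$0<\liminf_{N\to\infty}N^{\gamma_q}\cdot e(N)\le\limsup_{N\to\infty}N^{\gamma_q}\cdot e(N)<\infty.$$

(ii) *If $r_q=\infty$, then $\lim_{N\to\infty}N^\beta\cdot e_p^{\rm pol}(N)=0$ for every $\beta>0$.*

EXAMPLE 1. Let $q=2$ and assume that some $[\sigma_i,[\sigma_j,\sigma_l]]$ with $i,j,l\ge1$ does not vanish along the solution. Then $\gamma_2=1$. Hence the Milstein scheme has the best order among all methods that use single and double Wiener integrals with prefixed kernels. No step-size control based on increments and Lévy areas raises this order.

EXAMPLE 2. Let $d=m=q+1$, $x_0=0$, $a=0$, $\sigma_1=\partial_1$ and $\sigma_j=x_{j-1}\partial_j$ for $j\ge2$. Then $X_j(1)=J_{(1,\dots,j)}(0,1)$ and $\sigma_{[(q+1,\dots,1)]}=(-1)^q\partial_{q+1}$, so that $r_q=0$. The first $q$ components can be observed. Thus the minimal error for approximating the $(q+1)$-fold iterated integral from $N$ arbitrary integrals of lower multiplicity is of order $N^{-q/2}$. For $q=1$ this is the order found by Clark and Cameron (1980) and Dickinson (2007).

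EXAMPLE 3. Consider a scalar equation with coefficients $a(t,x)$ and $\sigma(t,x)$. The bracket $[\sigma,\sigma_0]$ is given by the function

$$\mathcal G_0=\sigma a_x-\sigma_t-a\sigma_x-\tfrac12\sigma^2\sigma_{xx},$$

which governs the error for point evaluations in Müller-Gronbach (2004). Put $\mathcal G_{j+1}=\sigma\,\partial_x\mathcal G_j-\sigma_x\mathcal G_j$. All brackets of length at least two that do not involve $\sigma_0$ are zero. Hence, if $\mathcal G_q$ does not vanish along the solution, then $r_q=1$ and the best order is $q/2+1$. For $\sigma=1$ we have $\mathcal G_q=\partial_x^{q+1}a$.

REMARK 1. By Lemma 5 in the Appendix, $r_{q+1}\ge r_q$. So every additional multiplicity raises a finite optimal order by at least $1/2$.

REMARK 2. We do not know whether the lower bound remains true for $q\ge2$ if every kernel may be chosen freely as a function of all previous observations. Nor do we determine asymptotic constants. Note also that we count observations and not the effort to simulate them, which only strengthens the lower bounds. Methods whose random input is coupled to $W$ in a nonpolynomial way are outside our classes.

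**4. A scheme of optimal order.** Fix a nonnegative integer $r\le r_q$ and put

$$\gamma=q/2+r,\qquad w=q+1+2r=2\gamma+1.$$

For $k\in\mathbb N$ let $h=1/k$, $t_l=lh$ and $\Delta_lW=W(t_{l+1})-W(t_l)$. We use a Taylor scheme in which the integrals that may not be observed are replaced by polynomials in those that may.

4.1. *Substitutes for the missing integrals.* Let $\mathbf e_0,\dots,\mathbf e_m$ be noncommuting indeterminates and $\mathbf e_\alpha=\mathbf e_{\alpha_1}\cdots\mathbf e_{\alpha_j}$. Put

$$J_{\alpha,l}=J_\alpha(t_l,t_{l+1}),\qquad S_l=1+\sum_\alpha J_{\alpha,l}\,\mathbf e_\alpha,\qquad L_l=\log S_l.$$

The *component of type* $(b,z)$ of a series is its part formed by the words with $b(\alpha)=b$ and $z(\alpha)=z$. By Chen's theorem, which applies to Stratonovich integrals, $L_l$ is a Lie series; see Chen (1957) and Ben Arous (1989). This means that its component of type $(b,z)$ is a linear combination of brackets $\mathbf e_{[\alpha]}$ of that type.

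Let $L_l'$ be the sum of the components of $L_l$ with $b\le q$, and define $\widehat J_{\alpha,l}$ by

$$1+\sum_\alpha\widehat J_{\alpha,l}\,\mathbf e_\alpha=\exp L_l'+E(S_l-\exp L_l').$$

Then $\widehat J_{\alpha,l}$ is a polynomial in the $J_{\beta,l}$ with $b(\beta)\le q$ and $\|\beta\|\le\|\alpha\|$. It has the same mean as $J_{\alpha,l}$, and it equals $J_{\alpha,l}$ if $b(\alpha)\le q$.

4.2. *Definition and error of the scheme.* Let $\mathcal A$ be the set of words with at least two letters and weight at most $w+1$. Put $\widehat J^\circ_{\alpha,l}=\widehat J_{\alpha,l}-h/2$ if $\alpha=(i,i)$ with $i\ge1$, and $\widehat J^\circ_{\alpha,l}=\widehat J_{\alpha,l}$ otherwise.

The functions $f_\alpha=\sigma_{\alpha_1}\cdots\sigma_{\alpha_j}\,\mathrm{id}$ and their derivatives have polynomial growth. Let $\pi_k$ be the nearest point map onto the centered ball of radius $k^{\varepsilon_0}$. We fix $\varepsilon_0>0$ so small that $f_\alpha\circ\pi_k$ has a Lipschitz constant $O(k^{1/2})$ for every $\alpha\in\mathcal A$. Define $\widehat X_0=x_0$ and $\widehat X_{l+1}=\Psi_l(\widehat X_l)$, where

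$$\Psi_l(x)=x+a(x)h+\sum_{i=1}^m\sigma_i(x)\,\Delta_lW_i+\sum_{\alpha\in\mathcal A}f_\alpha(\pi_kx)\,\widehat J^\circ_{\alpha,l}.$$

The approximation $\widehat X_k$ of $X(1)$ uses at most $C_0k$ observations, where $C_0$ depends only on $m$, $q$ and $r$. It belongs to $\mathcal X^{\rm pol}$, and to $\mathcal X^{\rm equi}$ if $\overline w\ge w+1$.

THEOREM 2. *For every $p\in[1,\infty[$,*

$$\max_{l\le k}\|X(t_l)-\widehat X_l\|_p=O(k^{-\gamma}).$$

Taking $r=r_q$ gives the upper bounds in Theorem 1(i). If $r_q=\infty$, then $r$ is arbitrary, and Theorem 1(ii) follows.

**5. Proofs.** In this section $r=r_q<\infty$ and $s=q+1$. The letter $c$ stands for positive constants that do not depend on $k$, $l$, $N$ or the method under consideration.

Let $\mathfrak L$ be the span of the brackets $\mathbf e_{[\alpha]}$ of type $(s,r)$, and let $\Lambda_l\in\mathfrak L$ be the component of $L_l$ of this type. By Brownian scaling, $\Lambda_l$ is distributed as $h^{\gamma+1/2}\Lambda$, where $\Lambda$ is the corresponding variable for the interval $[0,1]$.

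Substituting $\sigma_i$ for $\mathbf e_i$ and evaluating at $x$ defines a linear map $B(x):\mathfrak L\to\mathbb R^d$. Let $\mathcal M(t,\cdot)$ solve

$$d\mathcal M(t,u)=a'(X(u))\mathcal M(t,u)\,du+\sum_{i=1}^m\sigma_i'(X(u))\mathcal M(t,u)\,dW_i(u),\qquad\mathcal M(t,t)=\mathrm{Id}.$$

The matrices $\mathcal M(t,1)=\mathcal M(0,1)\mathcal M(0,t)^{-1}$ are invertible and continuous in $t$. Our random weight is

$$\mathcal Y(t)=\mathcal M(t,1)\,B(X(t)).$$

Lemma 7 in the Appendix provides linear maps $\widehat{\mathcal Y}_l:\mathfrak L\to\mathbb R^d$, which depend only on the increments $\Delta_0W,\dots,\Delta_{k-1}W$, such that for every $p$

$$\Big\|X(1)-\widehat X_k-\sum_{l=0}^{k-1}\widehat{\mathcal Y}_l(\Lambda_l-E\Lambda_l)\Big\|_p\le c\,h^{\gamma+1/2},\tag{3}$$

$$\max_l\|\widehat{\mathcal Y}_l-\mathcal Y(t_l)\|_p\le c\,h^{1/2}.\tag{4}$$

We have to show that the sum in (3) cannot be approximated with an error $o(h^\gamma)$. Sections 5.1 and 5.2 treat Gaussian polynomials and tensors. Section 5.3 applies these results to the variables $\Lambda_l$, and Section 5.4 completes the proof of Theorem 1.

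5.1. *A Gaussian inequality.* Tensors of order $s$ are regarded as $s$-linear forms on $\mathbb R^n$, and $|\cdot|$ is the Euclidean norm of their array of entries. Following Naslund (2020), the *partition rank* of $R$ is the least number of summands in a representation

$$R(x_1,\dots,x_s)=\sum_jA_j\big((x_i)_{i\in I_j}\big)\cdot B_j\big((x_i)_{i\notin I_j}\big)\tag{5}$$

with multilinear forms $A_j,B_j$ and $\emptyset\ne I_j\subsetneq\{1,\dots,s\}$. Let $d_N(A)$ be the distance of a tensor $A$ from the set of tensors of partition rank at most $N$. Put $K_q=2^{4q+2}$.

THEOREM 3. *Let $\xi$ be standard normal in $\mathbb R^n$, and let $T$ be a polynomial of degree at most $s=q+1$. For all polynomials $f_1,\dots,f_N$ of degree at most $q$ and every measurable $\phi:\mathbb R^N\to\mathbb R$,*

$$E\big|T(\xi)-\phi(f_1(\xi),\dots,f_N(\xi))\big|^2\ge\frac{d_{K_qN}(\nabla^sT)^2}{(2q+1)!!}.$$

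REMARK 3. The bound is sharp up to the two constants. Given (5) with $N$ summands, observe the $2N$ polynomials $A_j(\xi,\dots,\xi)$ and $B_j(\xi,\dots,\xi)$. Observe also the orthogonal projection of $T(\xi)-R(\xi,\dots,\xi)/s!$ onto the polynomials of degree at most $q$. The remaining mean squared error is at most $|\nabla^sT-R|^2/s!$.

REMARK 4. Restricting polynomials to random Gaussian planes is a device used by Kane (2011). The smoothing effect of averages over subspheres is classical for Radon transforms; see Strichartz (1981). Lemma 1 is a dimension-free form of this effect. Decompositions of polynomials in terms of polynomials of lower degree were studied, for other purposes, by Green and Tao (2009) over finite fields and by Kane (2017) in Gaussian space.

Let $G$ be an $n\times(2s+1)$ matrix with independent standard normal entries, and let $d\theta$ be the uniform distribution on the unit sphere of $\mathbb R^{2s+1}$.

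LEMMA 1. *If $u:\mathbb R^n\to\mathbb R$ is smooth and all of its derivatives have polynomial growth, then*

$$E\Big|\int\nabla^su(G\theta)\,d\theta\Big|^2\le(2s-1)!!\cdot E\,u(\xi)^2.$$

PROOF. Let $u=\sum_ju_j$ be the Hermite expansion of $u$, ordered by degree. The entries of $\nabla^su_j$ belong to the chaos of order $j-s$, and $E|\nabla^su_j(\xi)|^2=\frac{j!}{(j-s)!}E\,u_j(\xi)^2$. For unit vectors $\theta,\theta'$, the vectors $G\theta$ and $G\theta'$ are standard normal with correlation $\langle\theta,\theta'\rangle$. By Mehler's formula, the left-hand side of the assertion equals

$$\sum_{j\ge s}\frac{j!}{(j-s)!}\,E\,u_j(\xi)^2\iint\langle\theta,\theta'\rangle^{j-s}\,d\theta\,d\theta'.$$

The double integral vanishes if $j-s$ is odd. For $j-s=2i$ it equals

$$\prod_{v=0}^{i-1}\frac{2v+1}{2s+1+2v}=\frac{(2s-1)!!}{(2i+1)(2i+3)\cdots(2i+2s-1)}.$$

The last denominator is at least $(2i+1)(2i+2)\cdots(2i+s)=j!/(j-s)!$. $\square$

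PROOF OF THEOREM 3. Put $f=(f_1,\dots,f_N)$. We may assume that $\phi(f(\xi))$ is square integrable. Smooth functions with compact support are dense in $L_2$ of the distribution of $f(\xi)$, so we may also assume that $\phi$ is such a function. Lemma 1 with $u=T-\phi\circ f$ yields

$$E|\nabla^sT-R_G|^2\le(2s-1)!!\cdot E\,u(\xi)^2,\qquad R_G=\int\nabla^s(\phi\circ f)(G\theta)\,d\theta.$$

It remains to show that $R_G$ has partition rank at most $K_qN$ for every $G$.

By Faà di Bruno's formula, $\nabla^s(\phi\circ f)$ is a sum over the partitions of $\{1,\dots,s\}$. The partition with one block does not contribute, since $\nabla^sf_j=0$. Group the other terms according to the block $I$ that contains $1$. This gives

$$\nabla^s(\phi\circ f)(x)=\sum_{1\in I\subsetneq\{1,\dots,s\}}\ \sum_{j=1}^N\nabla^{|I|}f_j(x)\otimes H_{I,j}(x)$$

with continuous tensor fields $H_{I,j}$, where the first factor acts on the arguments with indices in $I$.

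For fixed $G$, the map $\theta\mapsto\nabla^{|I|}f_j(G\theta)$ is a polynomial $\sum_\kappa\theta^\kappa A_{I,j,\kappa}$ of degree at most $q-1$ in $2q+3$ variables. Therefore

$$R_G=\sum_{I,j,\kappa}A_{I,j,\kappa}\otimes\int\theta^\kappa H_{I,j}(G\theta)\,d\theta.$$

The number of summands is at most $2^q\binom{3q+2}{q-1}N\le K_qN$. $\square$

5.2. *Diagonal tensors.* Naslund (2020) showed that a diagonal tensor with $n$ nonzero entries has partition rank $n$. We need a stable version. The successive annihilation of factors in its proof parallels the comparison of partition rank and analytic rank over finite fields; see Lovett (2019).

LEMMA 2. *Let $A(x_1,\dots,x_s)=\sum_{v=1}^na_v\,x_{1,v}\cdots x_{s,v}$ with $|a_v|\ge1$. Then*

$$d_N(A)\ge2^{-q/2}\sqrt n-\sqrt{qN}.$$

PROOF. Let $R$ be given by (5) with $N$ summands. Exchanging factors if necessary, we assume that $s\notin I_j$ for all $j$. Let $N_i$ be the number of $j$ with $\max I_j=i$.

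Take independent standard normal vectors $g_1,\dots,g_q$ and define $x_1,\dots,x_q$ successively. Given $x_1,\dots,x_{i-1}$, the equations $A_j=0$ with $\max I_j=i$ are $N_i$ linear conditions on the $i$th argument. Let $x_i$ be the orthogonal projection of $g_i$ onto their solution space. Then

$$R(x_1,\dots,x_q,\cdot)=0,\qquad E|x_i-g_i|^2\le N_i.$$

Given its predecessors, $x_i$ is centered with covariance at most the identity. Integrating with respect to $g_q,\dots,g_1$, in this order, we obtain

$$|A-R|^2\ge E|(A-R)(x_1,\dots,x_q,\cdot)|^2\ge E\sum_{v=1}^n\prod_{i=1}^qx_{i,v}^2.$$

Put $\psi(t)=\min(|t|,1)$. Then

$$\prod_i\psi(g_{i,v})\le\prod_i|x_{i,v}|+\sum_i|x_{i,v}-g_{i,v}|,$$

and $E\,\psi(g_{i,v})^2=1-\sqrt{2/(\pi e)}\ge1/2$. The triangle inequality in $L_2(\Omega;\mathbb R^n)$ gives

$$2^{-q/2}\sqrt n\le|A-R|+\sum_i\sqrt{N_i}\le|A-R|+\sqrt{qN}.\qquad\square$$

5.3. *Diagonal structure of the local terms.* For a continuous, piecewise smooth path $x:[0,1]\to\mathbb R^m$, define $\Lambda(x)$ in the same way as $\Lambda$, with $x$ in place of $W$. This is a homogeneous polynomial of degree $s$ in $x$.

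Since $\operatorname{ad}\mathbf e_0=[\mathbf e_0,\cdot]$ is a derivation, $\mathfrak L$ is spanned by the elements

$$\lambda=[v_1,[v_2,\dots,v_s]],\qquad v_j=(\operatorname{ad}\mathbf e_0)^{n_j}\mathbf e_{i_j},\quad i_j\ge1,\quad n_1+\dots+n_s=r.\tag{6}$$

The next lemma uses the commutator construction familiar from Chow's theorem.

LEMMA 3. *Let $\lambda$ be given by (6) and let $M\in\mathbb N$. There are nonzero, continuous, piecewise smooth paths $x_{j,\mu}$, $1\le j\le s$, $1\le\mu\le M$, with the following properties. They vanish at $0$ and $1$, their derivatives have pairwise disjoint supports, and the coefficient of $\epsilon_1\cdots\epsilon_s$ in $\Lambda(\sum_j\epsilon_jx_{j,\mu_j})$ is $\lambda$ if $\mu_1=\dots=\mu_s$ and $0$ otherwise.*

PROOF. We compute modulo $\epsilon_1^2,\dots,\epsilon_s^2$ and modulo the words with more than $r$ zeros. This does not affect the coefficient in question.

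Let $S(t)$ be the series of iterated integrals over $[0,t]$ of a path $x$, with time adjoined. Then $\widetilde S(t)=S(t)\exp(-t\mathbf e_0)$ satisfies

$$d\widetilde S(t)=\widetilde S(t)\sum_{i=1}^m\sum_{n=0}^r\frac{t^n}{n!}(\operatorname{ad}\mathbf e_0)^n\mathbf e_i\,dx_i(t).$$

Every open interval contains the support of a smooth function with prescribed moments of orders $0,\dots,r$. Take the derivative of $x_{i_j}$ on such an interval to be $\pm\epsilon_j$ times a function whose moment of order $n_j$ is $n_j!$ and whose other moments up to order $r$ vanish. Keep the other coordinates constant. Since $\epsilon_j^2=0$, this multiplies $\widetilde S$ by exactly $1\pm\epsilon_jv_j$. These two factors are inverse to each other.

If $U$ and $V$ carry disjoint nonempty sets of the parameters $\epsilon_j$ as factors, then

$$(1+U)(1+V)(1+U)^{-1}(1+V)^{-1}=1+[U,V].$$

By iteration, $1+\epsilon_1\cdots\epsilon_s\lambda$ is a finite product of factors $1\pm\epsilon_jv_j$. For each $j$ both signs occur equally often. The product reduces to $1$ if some $\epsilon_j$ is set to zero.

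Realize these factors on consecutive disjoint subintervals of $](\mu-1)/M,\mu/M[$. Let $\epsilon_jx_{j,\mu}$ be the path starting at $0$ that collects the pieces with parameter $\epsilon_j$. The balance of signs gives $x_{j,\mu}(1)=0$.

For the path $\sum_j\epsilon_jx_{j,\mu_j}$ we get $\widetilde S(1)=1$, and hence $\log S(1)=\mathbf e_0$, unless all $\mu_j$ coincide. If they coincide, then

$$S(1)=(1+\epsilon_1\cdots\epsilon_s\lambda)\exp\mathbf e_0=\exp(\mathbf e_0+\epsilon_1\cdots\epsilon_s\lambda),$$

because $\lambda\mathbf e_0$ and $\mathbf e_0\lambda$ have $r+1$ zeros. $\square$

Define $u_{j,\mu,l}(t)=h^{1/2}x_{j,\mu}((t-t_l)/h)/\|x_{j,\mu}'\|_{L_2}$ on $[t_l,t_{l+1}]$, and $u_{j,\mu,l}=0$ elsewhere. These paths are orthonormal in the Cameron–Martin space. Hence

$$W=W^\perp+\sum_{j,\mu,l}\xi_{j,\mu,l}\,u_{j,\mu,l},$$

where $\xi$ is a standard normal vector that is independent of the process $W^\perp$. The increments $\Delta_lW$ are functions of $W^\perp$.

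Consider any first stage of a method in $\mathcal X^{\rm pol}$, with $\nu_1$ observations. Let $\mathfrak B$ be the $\sigma$-algebra generated by $\mathfrak A$ and $W^\perp$.

LEMMA 4. *Let $y_0,\dots,y_{k-1}$ be linear forms on $\mathfrak L$ that depend only on the increments of $W$ on the grid. For $\eta>0$ put*

$$T=\sum_ly_l(\Lambda_l),\qquad n=\#\{l:|y_l(\lambda)|\ge\eta\}.$$

*Let $V$ be a measurable function of $\mathfrak B$-measurable variables and of $\nu'$ admissible variables, where $\nu'$ is $\mathfrak A$-measurable. Then, almost surely,*

$$\big(E(|T-V|^2\mid\mathfrak B)\big)^{1/2}\ge c_M\,\eta\,h^{\gamma+1/2}\big(\sqrt{Mn}-K\sqrt{\nu_1+\nu'}\,\big).$$

*Here $c_M>0$ depends only on $M$ and $\lambda$, and $K$ depends only on $q$.*

PROOF. Given $W^\perp$, the first stage consists of $\nu_1$ sequential observations of affine functions of $\xi$. By induction on the observations, the distribution of $\xi$ given $\mathfrak B$ is that of $\xi_0+\Pi\zeta$. Here $\zeta$ is standard normal, $\xi_0$ and $\Pi$ are $\mathfrak B$-measurable, and $\Pi$ is an orthogonal projection of corank at most $\nu_1$.

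An admissible variable is an almost sure limit of a subsequence of its defining polynomials. Given $\mathfrak B$, it is thus an almost everywhere limit of polynomials of degree at most $q$ in $\zeta$. Hence it is itself such a polynomial.

Given $W^\perp$, multilinearity shows that $J_{\alpha,l}$ is a polynomial of degree at most $b(\alpha)$ in $\xi$. Its homogeneous part of degree $b(\alpha)$ is the corresponding integral of the path $\sum\xi_{j,\mu,l}u_{j,\mu,l}$. So $T$ is a polynomial of degree at most $s$ in $\xi$. Let $A=\nabla_\xi^sT$.

In the $j$th argument of $A$ keep only the coordinates $(j,\mu,l)$ with $|y_l(\lambda)|\ge\eta$. Such a restriction increases neither the norm nor the partition rank of a tensor. The variable $\Lambda_l$ involves only the coordinates of the $l$th cell. By Lemma 3 and scaling, the restricted tensor is therefore diagonal. It has $Mn$ diagonal entries, namely

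$$h^{\gamma+1/2}\,y_l(\lambda)\Big/\prod_{j=1}^s\|x'_{j,\mu}\|_{L_2}.$$

The $s$th derivative of $T$ with respect to $\zeta$ is $A(\Pi\,\cdot,\dots,\Pi\,\cdot)$. Removing the projections one at a time shows that it differs from $A$ by a tensor of partition rank at most $s\nu_1$. By Theorem 3, the conditional error is at least $((2q+1)!!)^{-1/2}\,d_{K_q\nu'+s\nu_1}(A)$. Now apply Lemma 2 to the restricted tensor. $\square$

5.4. *The lower bounds in Theorem 1.* It suffices to treat $p=1$ and the classes $\mathcal X^{\rm pol}$ and $\mathcal X^{\rm it}$.

By the definition of $r_q$ and the invertibility of $\mathcal M(t,1)$, the continuous process $\mathcal Y$ is not almost surely zero. Choose $t^*<1$ and a coordinate of $\mathbb R^d$ in which $\mathcal Y(t^*)$ is nonzero with positive probability. We only consider this coordinate from now on, so that $\mathcal Y(t)$ and $\widehat{\mathcal Y}_l$ are linear forms on $\mathfrak L$. Fix $y\ne0$ in the support of the distribution of $\mathcal Y(t^*)$, and fix $\lambda$ of the form (6) with $y(\lambda)\ne0$.

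Let $\varepsilon>0$. By continuity, there is a deterministic interval $I$ of positive length such that

$$\Omega_\varepsilon=\Big\{\sup_{t\in I}|\mathcal Y(t)-y|<\varepsilon\Big\}$$

has positive probability. By (4),

$$\frac1k\,\#\{l:t_l\in I,\ |\widehat{\mathcal Y}_l-y|>2\varepsilon\}\cdot1_{\Omega_\varepsilon}\to0\quad\text{in probability.}\tag{7}$$

For a method $\widehat X(1)$ with cost at most $N$ put

$$T=\sum_l\widehat{\mathcal Y}_l(\Lambda_l),\qquad V=\widehat X(1)-\widehat X_k+\sum_l\widehat{\mathcal Y}_l(E\Lambda_l).$$

We will choose $k$ proportional to $N$. In view of (3), it is then enough to prove that, for large $N$,

$$E|T-V|\ge c\,h^\gamma.\tag{8}$$

PROOF OF (8) FOR $\mathcal X^{\rm pol}$. Take $k=N$, $y_l=\widehat{\mathcal Y}_l$ and $\eta=|y(\lambda)|/2$ in Lemma 4. By (7) with a small $\varepsilon$, there is $\kappa>0$ such that $P(n\ge\kappa k)\ge\kappa$ for large $k$. By Markov's inequality, $P(\nu_1+\nu_2>4k/\kappa)\le\kappa/4$. The variable $V$ is of the form considered in Lemma 4, with $\nu'=\nu_2+C_0k$.

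The constants $\kappa$, $K$ and $C_0$ do not depend on $M$. We may therefore fix $M$ with

$$\sqrt{M\kappa}\ge K\sqrt{4/\kappa+C_0}+1.$$

On the event $\{n\ge\kappa k,\ \nu_1+\nu_2\le4k/\kappa\}$, Lemma 4 gives

$$E(|T-V'|^2\mid\mathfrak B)\ge c_1h^{2\gamma}\tag{9}$$

with $c_1=(c_M\eta)^2$, for every function $V'$ of the same data as $V$.

It remains to pass to first moments. Let $T_0$ be the conditional expectation of $T$ given the increments, and put $Z=h^{-\gamma}(T-T_0)$. Given the increments, the $\Lambda_l$ are independent. The Marcinkiewicz–Zygmund inequality and (4) thus yield $EZ^4\le c$. Hence there is $c_2$ such that $E(Z^4\mid\mathfrak B)\le c_2$ with probability at least $1-\kappa/4$.

Let $Z'$ be the truncation of $h^{-\gamma}(V-T_0)$ to an interval $[-\tau,\tau]$. Distinguishing the cases $|Z|\le\tau$ and $|Z|>\tau$, we get

$$|Z-Z'|^2\le2\tau\,h^{-\gamma}|T-V|+4Z^4/\tau^2.$$

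Choose $\tau^2=8c_2/c_1$ and apply (9) to $V'=T_0+h^\gamma Z'$. It follows that $E(|T-V|\mid\mathfrak B)\ge c_1h^\gamma/(4\tau)$ with probability at least $\kappa/2$. $\square$

PROOF OF (8) FOR $\mathcal X^{\rm it}$. Let $\mathbf J$ be the vector of all $J_\alpha(0,1)$ with $b(\alpha)\le q$ and $\|\alpha\|\le\overline w$. Let $\Lambda'$ be a conditionally independent copy of $\Lambda$ given $\mathbf J$. Then

$$\delta(\mathbf J,y')=E\big(|y'(\Lambda-\Lambda')|\ \big|\ \mathbf J\big)$$

is almost surely a finite seminorm in $y'$.

If $\delta(\mathbf J,y)$ vanished almost surely, then $y(\Lambda)$ would be a measurable function of $\mathbf J$. This contradicts Lemma 4 with $k=1$, $\nu_1=0$ and large $M$. Hence there is $\varepsilon>0$ such that

$$\inf_{|y'-y|\le2\varepsilon}\delta(\mathbf J,y')\ge\varepsilon\tag{10}$$

holds with positive probability.

The vectors $\mathbf J_l=(h^{-\|\alpha\|/2}J_{\alpha,l})_\alpha$ are independent copies of $\mathbf J$. Call the $l$th cell *good* if $\delta(\mathbf J_l,\widehat{\mathcal Y}_l)\ge\varepsilon$. Apply the law of large numbers to the events (10) for the cells with $t_l\in I$, and use (7). We obtain $\kappa>0$ such that, for large $k$, there are at least $\kappa k$ good cells with probability at least $\kappa$. Take $k=\lceil8N/\kappa^2\rceil$.

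We now give the method additional information. At the start we reveal $\mathbf J_0,\dots,\mathbf J_{k-1}$. Whenever the method selects an interval with an endpoint in the interior of a cell, we *open* this cell, that is, we reveal the path of $W-W(t_l)$ on it. The series of iterated integrals over an interval is the product of the series over the parts of any subdivision. Hence the revealed data determine all observations of the method. Since $\overline w\ge w+1$, they also determine $V$ and the $\widehat{\mathcal Y}_l$.

Let $\mathfrak C$ be the $\sigma$-algebra generated by the revealed data. Every decision to open a cell or to stop depends only on the data revealed before. Thus, given $\mathfrak C$, the paths on the unopened cells are independent, and each has its conditional distribution given $\mathbf J_l$.

Each observation opens at most two cells. By Markov's inequality, more than $\kappa k/2$ cells are opened with probability at most $4N/(\kappa k)\le\kappa/2$. So, with probability at least $\kappa/2$, at least $\kappa k/2$ good cells remain unopened.

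For the unopened cells, let $\Lambda_l'$ be conditionally independent copies of the $\Lambda_l$. By symmetrization and the inequalities of Khintchine and Jensen,

$$\begin{aligned}
2E(|T-V|\mid\mathfrak C)&\ge E\Big(\Big|\sum_{l\text{ unopened}}\widehat{\mathcal Y}_l(\Lambda_l-\Lambda_l')\Big|\ \Big|\ \mathfrak C\Big)\\
&\ge c\,h^{\gamma+1/2}\Big(\sum_{l\text{ unopened}}\delta(\mathbf J_l,\widehat{\mathcal Y}_l)^2\Big)^{1/2}.
\end{aligned}$$

Taking expectations gives (8). $\square$

## APPENDIX

Here we prove Theorem 2 and the estimates (3) and (4). We allow any finite $r\le r_q$ and define $\mathfrak L$, $\Lambda_l$, $B$ and $\mathcal Y$ accordingly. Let $p\ge2$, and let $\mathcal F_l$ be generated by $W$ up to time $t_l$.

We will repeatedly use the following consequence of Burkholder's inequality and the discrete Gronwall lemma. Suppose that an adapted sequence with $V_0=0$ satisfies

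$$\begin{aligned}
\|V_{l+1}-V_l\|_p&\le c\,h^{1/2}(\|V_l\|_p+\eta),\\
\|E(V_{l+1}-V_l\mid\mathcal F_l)\|_p&\le c\,h\,(\|V_l\|_p+\eta).
\end{aligned}\tag{11}$$

Then $\max_{l\le k}\|V_l\|_p\le c\,\eta$.

LEMMA 5. *If a smooth function $f$ vanishes along the solution, then so do $\sigma_0f,\dots,\sigma_mf$. Moreover, $\sigma_{[\alpha]}$ vanishes along the solution whenever $b(\alpha)\ge q+1$ and $z(\alpha)<r_q$.*

PROOF. By Itô's formula,

$$0=\sum_{i=1}^m\int_0^t(\sigma_if)(X(u))\,dW_i(u)+\int_0^t\Big(\sigma_0f+\frac12\sum_{i=1}^m\sigma_i\sigma_if\Big)(X(u))\,du.$$

The quadratic variation is zero, so $\sigma_if$ vanishes along the solution for $i\ge1$. The same then holds for $\sigma_i\sigma_if$, and hence for $\sigma_0f$.

Consequently, if a vector field $U$ vanishes along the solution, then so does $[\sigma_i,U]$ for $i=0,\dots,m$. A word $\alpha$ as in the assertion has a final segment with exactly $q+1$ nonzero letters and fewer than $r_q$ zeros. The bracket of this segment vanishes along the solution by the definition of $r_q$. $\square$

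LEMMA 6. *We have*

$$X(t_{l+1})=\Psi_l(X(t_l))+B(X(t_l))(\Lambda_l-E\Lambda_l)+\rho_l,$$

*where $\|\rho_l\|_p\le c\,h^{\gamma+1}$ and $\|E(\rho_l\mid\mathcal F_l)\|_p\le c\,h^{\gamma+3/2}$.*

PROOF. By the Stratonovich–Taylor formula, see Kloeden and Platen (1995, Chapter 5), the difference

$$X(t_{l+1})-X(t_l)-\sum_{\|\alpha\|\le w+1}f_\alpha(X(t_l))\,J_{\alpha,l}$$

is a finite sum of iterated integrals of weight at least $w+2$. Their integrands are smooth functions of $X$ with derivatives of polynomial growth. After conversion to Itô integrals, Burkholder's inequality bounds the $L_p$-norm of the difference by $c\,h^{(w+2)/2}=c\,h^{\gamma+3/2}$.

Since $X$ has all moments, replacing $f_\alpha(X(t_l))$ by $f_\alpha(\pi_kX(t_l))$ causes an error that is smaller than every power of $h$. Recall also that $a=\sigma_0+\frac12\sum_{i\ge1}f_{(i,i)}$. Thus, up to an $L_p$-error $c\,h^{\gamma+3/2}$,

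$$X(t_{l+1})-\Psi_l(X(t_l))=\sum_{\|\alpha\|\le w+1}f_\alpha(X(t_l))\,(F_{\alpha,l}-EF_{\alpha,l}),$$

where the $F_{\alpha,l}$ are the coefficients of $S_l-\exp L_l'$. The terms of weight $w+1$ are conditionally centered and have norm at most $c\,h^{\gamma+1}$.

The series $\exp L_l-\exp L_l'$ is a linear combination of products of components of $L_l$. Each product has a factor of some type $(b,z)$ with $b\ge q+1$. If $z<r$, then by Lemma 5 the corresponding product of vector fields, applied to $\mathrm{id}$, vanishes along the solution, whatever the coefficients of the factors are. If $z\ge r$, then this factor has weight at least $w$. So the only remaining product of weight at most $w$ is $\Lambda_l$ itself. Hence

$$\sum_{\|\alpha\|\le w}f_\alpha(X(t_l))\,F_{\alpha,l}=B(X(t_l))\,\Lambda_l.$$

Subtracting the conditional expectations given $\mathcal F_l$ completes the proof. $\square$

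PROOF OF THEOREM 2. For $\alpha\in\mathcal A$ we have

$$\|\widehat J^\circ_{\alpha,l}\|_p\le c\,h,\qquad|E\widehat J^\circ_{\alpha,l}|\le c\,h^2.\tag{12}$$

Indeed, these variables scale as $h^{\|\alpha\|/2}$. Their mean is zero for weight $2$ by construction and for weight $3$ by symmetry.

Put $D_l=X(t_l)-\widehat X_l$. By Lemma 6,

$$D_{l+1}=\Psi_l(X(t_l))-\Psi_l(\widehat X_l)+B(X(t_l))(\Lambda_l-E\Lambda_l)+\rho_l.$$

The Lipschitz constants of $a$ and the $\sigma_i$ are finite, and those of the $f_\alpha\circ\pi_k$ are at most $c\,h^{-1/2}$. Together with (12) and $\|\Lambda_l\|_p\le c\,h^{\gamma+1/2}$, this shows that $D_l$ satisfies (11) with $\eta=h^\gamma$. $\square$

Let $X_l^E$ be the Euler scheme on the grid, so that $\|X(t_l)-X_l^E\|_p\le c\,h^{1/2}$. In analogy with Müller-Gronbach (2004), put

$$\widehat m_l=\mathrm{Id}+a'(X_l^E)\,h+\sum_{i=1}^m\sigma_i'(X_l^E)\,\Delta_lW_i,\qquad
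\widehat{\mathcal Y}_l=\widehat m_{k-1}\cdots\widehat m_{l+1}\,B(X_l^E).$$

LEMMA 7. *The maps $\widehat{\mathcal Y}_l$ satisfy (3) and (4).*

PROOF. Let $Q_0=0$ and $Q_{l+1}=\widehat m_lQ_l+B(X_l^E)(\Lambda_l-E\Lambda_l)$. Then $Q_k$ is the sum in (3). For $V_l=D_l-Q_l$ we have

$$\begin{aligned}
V_{l+1}=\widehat m_lV_l&+\big(\Psi_l(X(t_l))-\Psi_l(\widehat X_l)-\widehat m_lD_l\big)\\
&+\big(B(X(t_l))-B(X_l^E)\big)(\Lambda_l-E\Lambda_l)+\rho_l.
\end{aligned}$$

For $g\in\{a,\sigma_1,\dots,\sigma_m\}$,

$$|g(X(t_l))-g(\widehat X_l)-g'(X_l^E)D_l|\le c\,|D_l|\big(|X(t_l)-X_l^E|+|D_l|\big).$$

By Theorem 2 and $\gamma\ge1/2$, the right-hand side has norm at most $c\,h^{\gamma+1/2}$. Theorem 2 and the polynomial growth of $f_\alpha'$ also give

$$\|f_\alpha(\pi_kX(t_l))-f_\alpha(\pi_k\widehat X_l)\|_p\le c\,h^\gamma.$$

Moreover, $\|B(X(t_l))-B(X_l^E)\|_p\le c\,h^{1/2}$. Using (12) and Lemma 6, we conclude that $V_{l+1}-\widehat m_lV_l$ has norm at most $c\,h^{\gamma+1}$, and that its conditional mean has norm at most $c\,h^{\gamma+3/2}$. Thus (11) holds with $\eta=h^{\gamma+1/2}$, which proves (3).

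For $j>l$, the difference $\mathcal M(t_{l+1},t_{j+1})-\widehat m_j\mathcal M(t_{l+1},t_j)$ is a sum of Lebesgue and Itô integrals over $[t_j,t_{j+1}]$ whose integrands have norm at most $c\,h^{1/2}$. Apply (11) with $\eta=h^{1/2}$ to the sequence $\mathcal M(t_{l+1},t_j)-\widehat m_{j-1}\cdots\widehat m_{l+1}$, $j>l$. This yields

$$\|\mathcal M(t_{l+1},1)-\widehat m_{k-1}\cdots\widehat m_{l+1}\|_p\le c\,h^{1/2}.$$

Finally, $\|\mathcal M(t_l,1)-\mathcal M(t_{l+1},1)\|_p\le c\,h^{1/2}$. As $p$ is arbitrary, (4) follows by Hölder's inequality. $\square$

## REFERENCES

Ben Arous, G. (1989). Flots et séries de Taylor stochastiques. *Probab. Theory Related Fields* **81** 29–77.

Chen, K.-T. (1957). Integration of paths, geometric invariants and a generalized Baker–Hausdorff formula. *Ann. of Math.* **65** 163–178.

Clark, J. M. C. and Cameron, R. J. (1980). The maximum rate of convergence of discrete approximations for stochastic differential equations. *Lecture Notes in Control and Inform. Sci.* **25** 162–171. Springer, Berlin.

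Dickinson, A. S. (2007). Optimal approximation of the second iterated integral of Brownian motion. *Stoch. Anal. Appl.* **25** 1109–1128.

Green, B. and Tao, T. (2009). The distribution of polynomials over finite fields, with applications to the Gowers norms. *Contrib. Discrete Math.* **4** 1–36.

Hefter, M., Herzwurm, A. and Müller-Gronbach, T. (2019). Lower error bounds for strong approximation of scalar SDEs with non-Lipschitzian coefficients. *Ann. Appl. Probab.* **29** 178–216.

Hofmann, N. and Müller-Gronbach, T. (2004). On the global error of Itô–Taylor schemes for strong approximation of scalar stochastic differential equations. *J. Complexity* **20** 732–752.

Kane, D. M. (2011). The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. *Comput. Complexity* **20** 389–412.

Kane, D. M. (2017). A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions. *Ann. Probab.* **45** 1612–1679.

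Kloeden, P. E. and Platen, E. (1995). *Numerical Solution of Stochastic Differential Equations.* Springer, Berlin.

Lovett, S. (2019). The analytic rank of tensors and its applications. *Discrete Anal.* Paper No. 7.

Müller-Gronbach, T. (2002). Strong approximation of systems of stochastic differential equations. Habilitation thesis, TU Darmstadt.

Müller-Gronbach, T. (2004). Optimal pointwise approximation of SDEs based on Brownian motion at discrete points. *Ann. Appl. Probab.* **14** 1605–1642.

Müller-Gronbach, T. and Yaroslavtseva, L. (2024). On the complexity of strong approximation of stochastic differential equations with a non-Lipschitz drift coefficient. arXiv:2403.00637.

Naslund, E. (2020). The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$. *J. Combin. Theory Ser. A* **174** 105190.

Strichartz, R. S. (1981). $L^p$ estimates for Radon transforms in Euclidean and non-Euclidean spaces. *Duke Math. J.* **48** 699–727.
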